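\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\medbreak}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Flat}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Computing the Depth of a Flat by Merging Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bern and Eppstein showed that the regression depth of a $k$-flat among $n$
points in $\R^d$, for $1\le k\le d-2$, can be found with high probability in
time $O(n^{d-2}+n\log n)$. We give a simpler proof, using a deterministic
algorithm that repeatedly halves a list of updates and merges the cells of an
arrangement.
\end{abstract}

\section{Introduction}

Regression depth, due to Rousseeuw and Hubert~\cite{RH}, rates the fit of a
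hyperplane by the number of data points it must pass through to become
vertical. Any $n$ points in $\R^d$ admit a hyperplane of depth at least
$\lceil n/(d+1)\rceil$~\cite{ABET}, and the depth of a given hyperplane can be
computed in time $O(n^{d-1}+n\log n)$; see~\cite{RS,BE01}. Bern and
Eppstein~\cite{BE02} extended the notion to flats of any dimension, as a
special case of the \emph{crossing distance} between two flats in a hyperplane
arrangement.

The arrangement cuts a $j$-flat and a $k$-flat into $O(n^j)$ and $O(n^k)$
cells, and their crossing distance is a minimum over $O(n^{j+k})$ pairs of
cells. Bern and Eppstein~\cite{BE01} saved a factor of $n$, computing it with
high probability in time $O(n^{j+k-1}+n\log n)$ for $j,k\ge1$. Their proof has
three cases. For two lines it uses a sweep with a segment tree. For two flats
of higher dimension it builds a randomized recursive decomposition of each,
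and needs a high-probability bound, obtained by the methods of~\cite{Mul}, on
the cost of representing a halfspace in such a decomposition. For a line and a
flat of higher dimension it combines the two methods. This work was later
incorporated into~\cite{BE02}, and we know of no other proof.

In this paper we obtain the same bound in the worst case, with one algorithm
for all $j,k\ge1$ and with no dynamic data structure. As in~\cite{BE01}, we
move through one flat while keeping track of the best cell in the other. But
the whole sequence of updates is known in advance, and a run of $m$ updates
involves at most $m$ hyperplanes. Cells that these hyperplanes do not separate
can be merged for the duration of the run, leaving only $O(m^k)$ cells. The
analysis is then the recurrence $T(m)=2T(m/2)+O(m^k)$. The only geometric
algorithm we call is the standard construction of an arrangement. A final
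section, not needed for this proof, shows that the same merging step gives a
better exponent when $j,k\ge2$.

Halving an update sequence and contracting whatever the current half leaves
alone is an old idea, which we take from Eppstein's offline algorithm for
minimum spanning trees~\cite{Epp}. Similar recursions remove logarithmic
factors in Chan's algorithm for Klee's measure problem~\cite{Chan} and in the
maximum-weight box algorithm of Barbay et al.~\cite{BCNP}. Our contribution is
to apply the idea to the cells of a hyperplane arrangement.

\section{Definitions}

The dimension $d$ is fixed, and real arithmetic has unit cost. We work in the
projective dual, where the data points become $n$ hyperplanes, which may
repeat and need not be in general position. The first two definitions are
from~\cite{BE01,BE02}.

\begin{defn}
The {\bf crossing distance} between two flats is the least number of the given
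hyperplanes met by a closed projective line segment from one flat to the
other.
\end{defn}

\begin{defn}\label{depth}
A $k$-flat has as its {\bf regression depth} the crossing distance from its
dual, a $(d-k-1)$-flat, to a fixed $k$-flat ``at vertical infinity'' determined
by the choice of response variables.
\end{defn}

Now let $H$ be a set of at most $m$ hyperplanes in the affine space $\R^k$.
Its \emph{cells} are the components of $\R^k\setminus\bigcup H$; they are open
and convex. The \emph{facets} on $h\in H$ are the cells into which the other
hyperplanes cut $h$. Two cells share at most one facet.

\begin{defn}
The {\bf cell graph} $G(H)$ has a vertex for each cell, stored with a sample
point of that cell. It has an edge for each facet, joining the cells on its
two sides and labeled by its hyperplane.
\end{defn}

A generic line segment passes from cell to cell through facets, so $G(H)$ is
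connected. There are $O(m^k)$ cells and, by the same bound inside a
hyperplane, $O(m^{k-1})$ edges with any one label. Thus $G(H)$ has size
$O(m^k)$. It can be built deterministically in time $O(m^k+m\log m)$, by
sorting if $k=1$ and by constructing the arrangement~\cite{EOS,ESS} if
$k\ge2$.

\section{Reduction to Updates}

Let $\Flat_1$ be a $j$-flat and $\Flat_2$ a $k$-flat, with $j,k\ge1$. We begin
by writing their crossing distance as a sum of signs; this is the
parametrization of segments from~\cite{BE01}, in affine coordinates. A
hyperplane that contains either flat meets every segment, so we count such
hyperplanes separately and assume from now on that there are none.

In homogeneous coordinates the flats are linear subspaces of $\R^{d+1}$, and
the $i$th hyperplane is the kernel of a linear form $\ell_i$. A segment from
$\Flat_1$ to $\Flat_2$ consists of the nonnegative combinations of some
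$u\in\Flat_1$ and $v\in\Flat_2$. It misses the $i$th hyperplane exactly when
$\ell_i(u)\ell_i(v)>0$. This inequality survives small perturbations, so we
need only consider generic $u$ and $v$.

Choose in each of the two subspaces an affine hyperplane that avoids the
origin. Identify these with $\R^j$ and $\R^k$, and let $f_i$ and $g_i$ be the
restrictions of $\ell_i$ to them. Scaling $u$ or $v$ by a positive number, or
negating both, does not change the segment. We may therefore take $u=\pm p$
and $v=q$ with $p\in\R^j$ and $q\in\R^k$. The segment then meets
$(n\mp S(p,q))/2$ hyperplanes, where
\[
  S(p,q)=\sum_{i=1}^n \sgn f_i(p)\,\sgn g_i(q).
\]
Let $H_1$ and $H_2$ be the sets of zero hyperplanes of the $f_i$ and of the
$g_i$. (A constant function has none, and repetitions are found by sorting.)
Then $S$ depends only on the cell $P$ of $H_1$ containing $p$ and the cell $Q$
of $H_2$ containing $q$, and the crossing distance is
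$(n-\max_{P,Q}|S(P,Q)|)/2$. Negating every $f_i$ negates $S$, so it suffices
to be able to compute $\max S$.

Give each cell of $H_2$ a \emph{score}, initially zero. The \emph{update}
$(c,i)$ adds $c\sgn g_i(Q)$ to the score of every cell $Q$. The hyperplane of
this update is the zero hyperplane of $g_i$, if there is one.

We write down a list of updates by walking through $G(H_1)$ in depth-first
order, visiting every cell and traversing each edge at most twice. Let $s_i$
be the sign of $f_i$ in the current cell $P$. The list starts with the group
of updates $(s_1,1),\dots,(s_n,n)$. A step along an edge labeled $h$ reverses
$s_i$ for exactly those $f_i$ whose zero set is $h$. For this step we append a
group consisting of the update $(2s_i,i)$ for each such $i$, using the new
value of $s_i$.

At the end of each group, every cell $Q$ has score $S(P,Q)$. Hence $\max S$ is
the largest score seen at the end of any group. Each label occurs on
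$O(n^{j-1})$ edges, so each index $i$ occurs in $O(n^{j-1})$ updates, and the
list has length $O(n^j)$. This proves the following.

\begin{lemma}\label{reduce}
In time $O(n^j+n\log n)$, computing the crossing distance reduces to two
instances of this problem: given a list of $O(n^j)$ updates to the cells of at
most $n$ hyperplanes in $\R^k$, report the maximum score after each update.
\end{lemma}

\section{Algorithms}

We solve the problem of Lemma~\ref{reduce} by discarding hyperplanes while
they are not in use. Once the cell graph is known, this takes no further
geometry.

\begin{lemma}\label{merge}
Given $G(H)$ and $H'\subseteq H$, we can find $G(H')$, and the cell of $H'$
containing each cell of $H$, in time linear in the size of $G(H)$.
\end{lemma}

\begin{proof}
Contract the edges whose labels are not in $H'$. Such an edge joins two cells
lying in the same cell of $H'$. Conversely, if two cells lie in the same cell
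of $H'$, then by convexity a generic segment between them crosses only facets
with labels not in $H'$. So the contracted vertices are exactly the cells of
$H'$, and each can keep any one of its sample points.

Every remaining edge is a facet of $H$ lying in a facet of $H'$, and every
facet of $H'$ contains a facet of $H$. Deleting duplicate edges therefore
leaves $G(H')$. The contraction is a search for connected components, and
duplicates are found by radix sorting the edges on the numbers of their
endpoints. Both take linear time.
\end{proof}

\begin{lemma}\label{halve}
Let $m$ be a power of two, and let $H$ be a set of at most $m$ hyperplanes
in $\R^k$. Given $G(H)$, arbitrary initial scores, and a list of $m$ updates
whose hyperplanes belong to $H$, we can find the maximum score after each
update, and the final score of each cell, in time $O(m^k+m\log m)$.
\end{lemma}

\begin{proof}
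If $m=1$ there are at most two cells, and we perform the update using their
sample points. Otherwise, do the following for the first half of the list and
then for the second half.
\begin{enumerate}
\item Let $H'$ consist of the at most $m/2$ hyperplanes of the updates in this
half. Find $G(H')$ by Lemma~\ref{merge}, and give each of its cells $C$ the
maximum score of the cells of $H$ inside $C$.
\item Process this half recursively on $G(H')$, reporting the maxima found.
\item For each $C$, add the net change in its score during step~2 to the score
of every cell of $H$ inside $C$.
\end{enumerate}
For any update $(c,i)$ in this half, $\sgn g_i$ is constant on $C$. The update
thus shifts the scores of all cells inside $C$, and so also their maximum, by
the same amount that it adds to the score of $C$. It follows that step~2
reports the correct maxima and step~3 produces the correct scores.

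Steps~1 and~3 take time $O(m^k)$, so the running time satisfies
\[
  T(m)=2T(m/2)+O(m^k).
\]
This gives $O(m\log m)$ for $k=1$ and $O(m^k)$ for $k\ge2$.
\end{proof}

The theorem of Bern and Eppstein now follows, with no randomization.

\begin{theorem}\label{main}
For $j,k\ge1$, a deterministic algorithm computes the crossing distance
between a $j$-flat and a $k$-flat in time $O(n^{j+k-1}+n\log n)$. For
$1\le k\le d-2$, it computes the regression depth of a $k$-flat in time
$O(n^{d-2}+n\log n)$.
\end{theorem}

\begin{proof}
By symmetry assume $j\le k$. Apply Lemma~\ref{reduce}, build $G(H_2)$, and let
$m$ be the least power of two with $m\ge n$. Cut each list into $O(n^{j-1})$
blocks of $m$ updates, padding the last with updates that add zero. Apply
Lemma~\ref{halve} to the blocks in order, starting each from the final scores
of the one before. The total time is $O(n^{j-1}(n^k+n\log n))$. This is
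$O(n^{j+k-1})$ if $k\ge2$, and otherwise $j=k=1$ and it is $O(n\log n)$.

For regression depth, the two flats of Definition~\ref{depth} have dimensions
$d-k-1\ge1$ and $k\ge1$, which sum to $d-1$.
\end{proof}

\section{A Faster Variant}

At the price of a heavier tool, we can improve the exponent by replacing the
walk through $\Flat_1$ with a hierarchical cutting. Chazelle~\cite{Cha} (see
also~\cite[Section~2]{CZ}) showed that, for some constant $\rho>1$ and any $n$
hyperplanes in general position in $\R^j$, $j\ge2$, one can build the following
tree deterministically in time $O(n^j)$. It has bounded degree and height
$\lceil\log_\rho n\rceil$. Its root is $\R^j$, and each internal node is
subdivided by its children into possibly unbounded simplices. At depth $t$
there are $O(\rho^{jt})$ nodes, each with its interior crossed by at most
$n/\rho^t$ of the hyperplanes.

\begin{theorem}
For inputs in general position and $2\le j\le k$, the crossing distance can be
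computed deterministically in time $O(n^k)$ if $j<k$, and $O(n^k\log n)$ if
$j=k$.
\end{theorem}

\begin{proof}
Build the tree for $H_1$. For a node $\Delta$, let $I_\Delta$ be the set of
indices $i$ for which $f_i$ changes sign inside $\Delta$. Every other $f_i$ has
a constant sign $s_i$ there. At $\Delta$ we keep the cell graph of the
hyperplanes of the $g_i$ with $i\in I_\Delta$. The score of a cell $C$ is the
maximum of $\sum_{i\notin I_\Delta}s_i\sgn g_i(q)$ over generic $q\in C$. At
the root this is $G(H_2)$ with zero scores.

To pass to a child $\Delta'$, find $I_{\Delta'}$ by scanning $I_\Delta$. Use
Lemma~\ref{halve}, with padding, to apply the updates $(s_i,i)$ for
$i\in I_\Delta\setminus I_{\Delta'}$ to a copy of the scores. Then merge cells
by Lemma~\ref{merge}, keeping the maximum score in each. This takes time
$O(1+|I_\Delta|^k)$. At a leaf we have $|I_\Delta|\le1$, so the maximum of
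$S(p,q)$ over generic $p\in\Delta$ and $q$ can be read off in constant time.
The total time is $O\bigl(\sum_t\rho^{jt}(n/\rho^t)^k\bigr)$. The series
decreases geometrically if $j<k$, and has $O(\log n)$ equal terms if $j=k$.
\end{proof}

\begin{thebibliography}{99}\small\itemsep 0pt

\bibitem{ABET}
N.~Amenta, M.~Bern, D.~Eppstein, and S.-H. Teng.
Regression depth and center points.
\emph{Discrete Comput. Geom.} 23:305--323, 2000.

\bibitem{BCNP}
J.~Barbay, T.~M. Chan, G.~Navarro, and P.~P\'erez-Lantero.
Maximum-weight planar boxes in $O(n^2)$ time (and better).
\emph{Inform. Process. Lett.} 114:437--445, 2014.

\bibitem{BE01}
M.~Bern and D.~Eppstein.
Computing the depth of a flat.
\emph{Proc. 12th ACM-SIAM Symp. Discrete Algorithms}, pp. 700--701, 2001.
arXiv:cs/0009024.

\bibitem{BE02}
M.~Bern and D.~Eppstein.
Multivariate regression depth.
\emph{Discrete Comput. Geom.} 28:1--17, 2002. arXiv:cs/9912013.

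\bibitem{Chan}
T.~M. Chan.
Klee's measure problem made easy.
\emph{Proc. 54th IEEE Symp. Foundations of Computer Science}, pp. 410--419,
2013.

\bibitem{CZ}
T.~M. Chan and D.~W. Zheng.
Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision
trees.
\emph{Proc. 33rd ACM-SIAM Symp. Discrete Algorithms}, pp. 190--210, 2022.
arXiv:2111.03744.

\bibitem{Cha}
B.~Chazelle.
Cutting hyperplanes for divide-and-conquer.
\emph{Discrete Comput. Geom.} 9:145--158, 1993.

\bibitem{EOS}
H.~Edelsbrunner, J.~O'Rourke, and R.~Seidel.
Constructing arrangements of lines and hyperplanes with applications.
\emph{SIAM J. Comput.} 15:341--363, 1986.

\bibitem{ESS}
H.~Edelsbrunner, R.~Seidel, and M.~Sharir.
On the zone theorem for hyperplane arrangements.
\emph{SIAM J. Comput.} 22:418--429, 1993.

\bibitem{Epp}
D.~Eppstein.
Offline algorithms for dynamic minimum spanning tree problems.
\emph{J. Algorithms} 17:237--250, 1994.

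\bibitem{Mul}
K.~Mulmuley.
\emph{Computational Geometry: An Introduction Through Randomized Algorithms}.
Prentice Hall, 1994.

\bibitem{RH}
P.~J. Rousseeuw and M.~Hubert.
Regression depth.
\emph{J. Amer. Statist. Assoc.} 94:388--402, 1999.

\bibitem{RS}
P.~J. Rousseeuw and A.~Struyf.
Computing location depth and regression depth in higher dimensions.
\emph{Statistics and Computing} 8:193--203, 1998.

\end{thebibliography}
\end{document}
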